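\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B_\gamma}

\title{A short proof of the Berry--Esseen bound and precise moderate deviations for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of i.i.d.\ invertible or positive matrices, $X_n^x$ the induced Markov chain on the projective space, and $\sigma(G_n,x)$ the norm cocycle. Xiao, Grama and Liu proved a Berry--Esseen bound, an Edgeworth expansion and a Cram\'er type moderate deviation expansion for the couple $(X_n^x,\sigma(G_n,x))$, with a H\"older target function on $X_n^x$. We give a short proof of these three theorems. Each is obtained by inserting Taylor's formula into a single inequality, a truncated Perron formula for positive measures, which is proved in half a page. No change of measure is made, and moderate deviations are reached without a Berry--Esseen bound for tilted laws.
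\end{abstract}

\section{Introduction}

\subsection{Background and objectives}

Let $d\ge2$, let $(g_n)_{n\ge1}$ be i.i.d.\ real $d\times d$ matrices, either invertible or positive, and put $G_n=g_n\cdots g_1$. For a non-zero vector $v$ with direction $x=\R v$, the vector $G_nv$ is described by its direction $X_n^x=\R G_nv$ and by the norm cocycle $\sigma(G_n,x)=\log(|G_nv|/|v|)$. The cocycle grows at a linear rate $\lambda$, the top Lyapunov exponent, whose study goes back to Furstenberg and Kesten \cite{FK60}. For invertible matrices, Le Page \cite{LeP82} proved a central limit theorem for the couple $(X_n^x,\sigma(G_n,x))$, and obtained the rate $n^{-1/2}$ for its second component. For positive matrices see Hennion \cite{Hen97}.

Xiao, Grama and Liu \cite{XGL} sharpened these results. Let $\nu$ be the stationary law of $X_n^x$, $\sigma^2$ the asymptotic variance, $\Phi$ the standard normal distribution function and $\zeta$ the Cram\'er series. For a H\"older function $\varphi$ they proved the Berry--Esseen bound
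\begin{equation}\label{introBE}
\E\big[\varphi(X_n^x)\one_{\{\sigma(G_n,x)-n\lambda\le\sqrt n\sigma y\}}\big]=\nu(\varphi)\Phi(y)+O(n^{-1/2}),
\end{equation}
the corresponding Edgeworth expansion, and, for $0\le y=o(\sqrt n)$,
\begin{equation}\label{introMD}
\frac{\E\big[\varphi(X_n^x)\one_{\{\sigma(G_n,x)-n\lambda\ge\sqrt n\sigma y\}}\big]}{1-\Phi(y)}
=e^{\frac{y^3}{\sqrt n}\zeta(\frac y{\sqrt n})}\Big[\nu(\varphi)+O\Big(\frac{1+y}{\sqrt n}\Big)\Big].
\end{equation}
Their proof constructs a family of changed measures and develops the spectral theory of the associated operators. A smoothing inequality involving four contour integrals, followed by saddle point estimates, gives a Berry--Esseen bound uniformly over these measures. The method of Cram\'er and Petrov \cite{Pet75} then leads to \eqref{introMD}.

Dinh, Kaufmann and Wu \cite{DKW} simplified the proof of \eqref{introBE} for invertible matrices by using a principal value form of Esseen's lemma. Fernando and P\`ene \cite{FP} obtained Edgeworth expansions in a general operator setting which includes matrix products. More recently, Cai, Shao, Xiao and Zhang \cite{CSXZ} proved Berry--Esseen bounds for the cocycle under polynomial moments, and Jirak \cite{Jir} proved Cram\'er type expansions under weak dependence, in ranges smaller than $o(\sqrt n)$.

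The closest general result to \eqref{introMD} is Hwang's theorem on quasi-powers \cite{Hwa96}, which could be combined with Le Page's spectral decomposition to give another proof. It too rests on Cram\'er's method, in which one tilts the law, proves a Berry--Esseen bound for the tilted law by Esseen's inequality, integrates by parts, and compares two Mills ratios.

Our objective is to replace all these steps by one inequality, which gives \eqref{introBE}, \eqref{introMD} and the Edgeworth expansion directly. No result of \cite{XGL} is used. The facts on random matrices that we quote are the classical contraction estimate \eqref{contr} and, for invertible matrices, the non-degeneracy statements at the end of Section \ref{sec:not}. The local limit theorems of \cite{XGL} are not discussed.

\subsection{Key ideas of the approach}

If $L$ is the Laplace transform of a positive measure $m$, and $0<s\le T/2$, then
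\begin{equation}\label{introP}
\Big|m([0,\infty))-\frac1{2\pi}\int_{-T}^T\frac{L(s+it)}{s+it}\,dt\Big|\le\frac CT\int_{-T}^T|L(s+it)|\,dt .
\end{equation}
The constant is absolute, so the estimate does not deteriorate as the segment of integration approaches the pole at $0$. We apply it to the law of the recentred cocycle, weighted by $\varphi(X_n^x)\ge0$.

For \eqref{introMD}, let the segment pass through the saddle point. After the exponential factor is removed, Taylor's formula gives, for $z=s+it$,
\[
L(z)=\E[\varphi(X_n^x)]\,e^{-nt^2/2}+O\big(|z|(1+nt^2)e^{-nt^2/4}\big).
\]
The factor $|z|$ cancels the denominator in \eqref{introP}. Thus one error term, of integral $O(n^{-1/2})$, accounts for the target function, the higher cumulants and the change of variance at the saddle point. The main term is identified by applying \eqref{introP} to a normal law. For \eqref{introBE} we take $s=n^{-1/2}$ instead, and the Edgeworth expansion follows from the same computation with $T$ large.

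The tools have classical sources. Inequality \eqref{introP} is a form of Perron's formula (see \cite{Ram16} for related truncations) and a counterpart, off the imaginary axis, of Prawitz's inequality \cite{Pra72}; see also \cite{Pin13}. We make no claim of priority for it. Its proof below borrows the kernel from Newman's proof of the prime number theorem \cite{New80}. Inversion along a line through the saddle point is the method of Daniels \cite{Dan87}. Section \ref{sec:spec} is a condensed version of the standard operator argument \cite{LeP82,BL85,HH01}.

\section{Main results}

\subsection{Notation and conditions}\label{sec:not}

Fix any norm $|\cdot|$ on $\R^d$, with operator norm $\|\cdot\|$. Let $\mu$ be the law of $g_1$ and $\Gamma_\mu$ the closed semigroup generated by $\supp\mu$. There are two settings.

For \emph{invertible matrices}, $\mu$ is a law on $GL(d,\R)$, $\mathcal S=\mathbb P^{d-1}$, and $\dd(x,x')$ is the sine of the angle between the lines $x$ and $x'$.

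For \emph{positive matrices}, $\mu$ is carried by the allowable matrices, that is, the non-negative matrices without a zero row or column. Here $\mathcal S$ is the set of directions of non-zero non-negative vectors, and
\[
\dd(\R v,\R u)=\frac{1-\alpha(v,u)\alpha(u,v)}{1+\alpha(v,u)\alpha(u,v)},\qquad
\alpha(v,u)=\sup\{a\ge0: au_i\le v_i\text{ for all }i\}.
\]
This metric induces the usual topology on the relative interior of each face of $\mathcal S$. In particular $(\mathcal S,\dd)$ is separable and has the usual Borel sets.

In both settings $\dd\le1$. For $x=\R v$ write $g\cdot x=\R gv$, and set
\[
\iota(g)=\inf_{x\in\mathcal S}e^{\sigma(g,x)},\qquad N(g)=\max\{\|g\|,\iota(g)^{-1}\}.
\]
The function $N$ is submultiplicative. For $\gamma>0$, let $\B$ be the Banach space of functions $\varphi:\mathcal S\to\mathbb C$ with finite norm
\[
\|\varphi\|_\gamma=\|\varphi\|_\infty+[\varphi]_\gamma,\qquad
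[\varphi]_\gamma=\sup_{x\ne x'}\frac{|\varphi(x)-\varphi(x')|}{\dd(x,x')^\gamma}.
\]
We number the conditions as in \cite{XGL}.

\begin{itemize}
\item[\bf A1.] $\E N(g_1)^{\eta_0}<\infty$ for some $\eta_0\in(0,1)$.
\item[\bf A2.] (Invertible matrices.) $\Gamma_\mu$ preserves no finite union of non-zero proper subspaces, and it contains a proximal matrix, that is, one with a simple eigenvalue larger in modulus than all the others.
\item[\bf A3.] (Positive matrices.) All elements of $\Gamma_\mu$ are allowable, and one of them has all its entries strictly positive.
\end{itemize}

Under A1 and either A2 or A3, the chain $X_n^x$ has a unique stationary probability measure $\nu$ \cite{BL85,Hen97}. Proposition \ref{prop:P} shows that the limits
\[
\lambda=\lim_{n\to\infty}\frac1n\E\,\sigma(G_n,x),\qquad
\sigma^2=\lim_{n\to\infty}\frac1n\E\big[(\sigma(G_n,x)-n\lambda)^2\big]
\]
exist and do not depend on $x$. It also shows that the transfer operator
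\[
P_z\varphi(x)=\E\big[e^{z\sigma(g_1,x)}\varphi(g_1\cdot x)\big]
\]
has, for small $z\in\mathbb C$, a dominant eigenvalue $e^{\Lambda(z)}$ with $\Lambda$ holomorphic and $\Lambda(0)=0$.

\begin{itemize}
\item[\bf A4.] $\sigma^2>0$.
\item[\bf A5.] (Non-arithmeticity.) There are no $t\ne0$, $\beta\in\R$ and $\vartheta:\mathcal S\to\R$ such that
\[
t\sigma(g,x)-\beta+\vartheta(g\cdot x)-\vartheta(x)\in2\pi\mathbb Z
\quad\text{for all }g\in\supp\mu,\ x\in\supp\nu .
\]
\end{itemize}
Supports refer to the usual topologies.

\begin{remark}
In \cite{XGL} the last relation is written for $g\in\Gamma_\mu$, but the proof of Proposition 3.7 there uses it for $g$ in the support of $\mu$. The latter reading is needed: the former forces $\beta=0$, and so does not exclude shifted lattices, for which the Edgeworth expansion fails.
\end{remark}

For invertible matrices, A1 and A2 imply A4 \cite{LeP82}, \cite[Chapter V]{BL85}. They also imply A5, which is needed only for the Edgeworth expansion. Indeed, Guivarc'h and Urban \cite{GU05} proved that under A2 the logarithms of the spectral radii of the proximal elements generate a dense subgroup of $\R$. One applies this to the matrices $e^{-\beta/t}g$ and evaluates the relation at dominant eigendirections, which lie in $\supp\nu$.

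\subsection{Berry--Esseen bound and Edgeworth expansion}

The three theorems below are Theorems 2.1--2.3 of \cite{XGL}. In each, $\gamma>0$ is fixed. The letters $c,C$ and the implied constants never depend on $n$, $x$, $y$ or $\varphi$.

\begin{theorem}\label{thm:BE}
Assume A1 and A2 for invertible matrices, or A1, A3 and A4 for positive matrices. There is $C>0$ such that for all $n\ge1$, $x\in\mathcal S$, $y\in\R$ and $\varphi\in\B$,
\[
\Big|\E\big[\varphi(X_n^x)\one_{\{\sigma(G_n,x)-n\lambda\le\sqrt n\sigma y\}}\big]-\nu(\varphi)\Phi(y)\Big|\le\frac C{\sqrt n}\|\varphi\|_\gamma .
\]
\end{theorem}

Let $\phi=\Phi'$ and $b_\varphi(x)=\lim_n\E[(\sigma(G_n,x)-n\lambda)\varphi(X_n^x)]$; this limit is identified in Section \ref{sec:lap}. Put
\[
H_n(y)=\nu(\varphi)\Big[\Phi(y)+\frac{\Lambda'''(0)}{6\sigma^3\sqrt n}(1-y^2)\phi(y)\Big]-\frac{b_\varphi(x)}{\sigma\sqrt n}\phi(y).
\]

\begin{theorem}\label{thm:Edge}
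Assume A1 and A2 for invertible matrices, or A1, A3 and A5 for positive matrices. As $n\to\infty$, uniformly in $x\in\mathcal S$, $y\in\R$ and $\varphi\in\B$,
\[
\E\big[\varphi(X_n^x)\one_{\{\sigma(G_n,x)-n\lambda\le\sqrt n\sigma y\}}\big]=H_n(y)+\|\varphi\|_\gamma\,o(n^{-1/2}).
\]
\end{theorem}

\subsection{Moderate deviation expansions}

The Cram\'er series $\zeta$ of $\Lambda$ \cite{Pet75} is the power series defined near $0$ by
\begin{equation}\label{zeta}
s\Lambda'(s)-\Lambda(s)=\frac{\tau^2}2-\tau^3\zeta(\tau),\qquad\text{where }\ \Lambda'(s)=\lambda+\sigma\tau .
\end{equation}

\begin{theorem}\label{thm:MD}
Under the assumptions of Theorem \ref{thm:BE}, there is $c>0$ such that, uniformly in $n\ge1$, $x\in\mathcal S$, $0\le y\le c\sqrt n$ and $\varphi\in\B$, and for either choice of sign,
\[
\frac{\E\big[\varphi(X_n^x)\one_{\{\pm(\sigma(G_n,x)-n\lambda)\ge\sqrt n\sigma y\}}\big]}{1-\Phi(y)}
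=e^{\pm\frac{y^3}{\sqrt n}\zeta(\pm\frac y{\sqrt n})}\Big[\nu(\varphi)+\|\varphi\|_\gamma\,O\Big(\frac{1+y}{\sqrt n}\Big)\Big].
\]
\end{theorem}

This contains the range $y=o(\sqrt n)$ of \cite{XGL}.

\section{Spectral gap theory}\label{sec:spec}

Throughout this section we assume A1 and either A2 or A3. Since $\|\varphi\|_\gamma$ is non-decreasing in $\gamma$, it is enough to prove the theorems for small $\gamma$, and we take $\gamma\le\eta_0/8$.

\subsection{The transfer operator near the origin}

The projective action contracts on average: for every sufficiently small $\gamma>0$ there are $C>0$ and $\rho\in(0,1)$ such that
\begin{equation}\label{contr}
\E\big[\dd(X_n^x,X_n^{x'})^\gamma\big]\le C\rho^n\,\dd(x,x')^\gamma\qquad(n\ge1,\ x,x'\in\mathcal S).
\end{equation}
For invertible matrices this is Le Page's estimate \cite[Theorem 1]{LeP82}; see also \cite[Section V.2]{BL85}. For positive matrices, the Lipschitz constant $c(g)$ of $x\mapsto g\cdot x$ is at most $1$, and is less than $1$ when all entries of $g$ are strictly positive \cite[Section 10]{Hen97}. By A3, some $G_p$ has this property with positive probability. Hence $\E\,c(G_p)^\gamma<1$, and \eqref{contr} follows by independence.

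We also use the elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
|\sigma(g,x)|\le\log N(g),\qquad |\sigma(g,x)-\sigma(g,x')|\le CN(g)^2\dd(x,x'),\\
\dd(g\cdot x,g\cdot x')\le CN(g)^4\dd(x,x').
\end{gathered}
\end{equation}
For the second, choose unit representatives with $|v-v'|\le C\dd(x,x')$ and note that $\log(|gv|/|gv'|)\le|g(v-v')|/|gv'|$. The third follows from $\dd(x,x')=|v\wedge v'|_2/(|v|_2|v'|_2)$ for invertible matrices, and from $c(g)\le1$ for positive ones.

\begin{proposition}\label{prop:P}
The map $z\mapsto P_z$, with values in the bounded operators on $\B$, is holomorphic for $|\Re z|<\eta_0/2$. On some disc $|z|<\eta$ there are a holomorphic function $\Lambda$ and a bounded holomorphic family of operators $M_z$ such that, for some $\rho\in(0,1)$, uniformly in $z$ and in operator norm,
\begin{equation}\label{decomp}
e^{-n\Lambda(z)}P_z^n=M_z+O(\rho^n),\qquad M_0\varphi=\nu(\varphi)\one .
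\end{equation}
The function $\Lambda$ is real on the real axis, $\Lambda(0)=0$, $\Lambda'(0)=\lambda$, and
\begin{equation}\label{var}
\E\big[(\sigma(G_n,x)-n\lambda)^2\big]=n\Lambda''(0)+O(1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} By \eqref{elem} and the inequality $\min\{1,a\}\le a^\gamma$,
\begin{equation}\label{hold}
[e^{z\sigma(g,\cdot)}]_\gamma\le C(1+|z|)N(g)^{|\Re z|+2\gamma}.
\end{equation}
So the function $x\mapsto e^{z\sigma(g,x)}\varphi(g\cdot x)$ has norm at most $C(1+|z|)N(g)^{|\Re z|+4\gamma}\|\varphi\|_\gamma$. By A1, the norm of $P_z$ is locally bounded on the strip $|\Re z|<\eta_0/2$. Each function $z\mapsto P_z\varphi(x)$ is holomorphic there. Cauchy's estimates, applied to it and to $(P_z\varphi(x)-P_z\varphi(x'))/\dd(x,x')^\gamma$, show that the Taylor series of $P_z$ converge in operator norm.

\emph{Step 2.} By \eqref{contr}, $[P_0^n\varphi]_\gamma\le C\rho^n[\varphi]_\gamma$. As $\nu$ is stationary and $\dd\le1$, we also have $\|P_0^n\varphi-\nu(\varphi)\|_\infty\le[P_0^n\varphi]_\gamma$. Thus $P_0^n=M_0+O(\rho^n)$, and the spectrum of $P_0$ consists of the simple eigenvalue $1$ and a subset of $\{|\omega|\le\rho\}$.

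Fix $\rho<\rho_1<\rho_2<1$. For small $z$, the resolvent $(\omega-P_z)^{-1}$ exists, is bounded and is holomorphic in $z$ on the set $\{|\omega|\ge\rho_1,\ |\omega-1|\ge1-\rho_2\}$. The spectral projection
\[
M_z=\frac1{2\pi i}\oint_{|\omega-1|=1-\rho_2}(\omega-P_z)^{-1}d\omega
\]
is close to $M_0$, so it has rank one. Hence $P_zM_z=\kappa(z)M_z$, where $\kappa$ is holomorphic and $|\kappa(z)-1|<1-\rho_2$. Moreover
\[
P_z^n-\kappa(z)^nM_z=\frac1{2\pi i}\oint_{|\omega|=\rho_1}\omega^n(\omega-P_z)^{-1}d\omega=O(\rho_1^n).
\]
This is \eqref{decomp}, with $\Lambda=\log\kappa$ and with $\rho_1/\rho_2$ as the new $\rho$.

\emph{Step 3.} The cocycle identity gives $P_z^n\varphi(x)=\E[e^{z\sigma(G_n,x)}\varphi(X_n^x)]$. For small real $s$ we have $M_s\one(x)\ne0$, so $\kappa(s)=\lim_nP_s^{n+1}\one(x)/P_s^n\one(x)$ is positive. Finally, the functions $e^{-n\Lambda(z)}\E e^{z\sigma(G_n,x)}$ equal $1$ at $z=0$ and are uniformly bounded, so their first two derivatives at $0$ are $O(1)$. This gives $\E\,\sigma(G_n,x)=n\Lambda'(0)+O(1)$, and then \eqref{var}.
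\end{proof}

\subsection{The Laplace transform with a target function}\label{sec:lap}

Suppose that $\sigma>0$. Every $\varphi\in\B$ can be written $\varphi_1-\varphi_2+i\varphi_3-i\varphi_4$ with $\varphi_j\ge0$ and $\|\varphi_j\|_\gamma\le\|\varphi\|_\gamma$. By linearity, it suffices to prove the theorems when
\[
\varphi\ge0,\qquad\|\varphi\|_\gamma\le1 .
\]
Set
\[
S_n=\frac{\sigma(G_n,x)-n\lambda}\sigma,\qquad K(z)=\Lambda\Big(\frac z\sigma\Big)-\frac{\lambda z}\sigma,
\]
and define $A_n$ by
\begin{equation}\label{defA}
\E\big[\varphi(X_n^x)e^{zS_n}\big]=e^{nK(z)}A_n(z).
\end{equation}
By \eqref{decomp}, $A_n(z)=M_{z/\sigma}\varphi(x)+O(\rho^n)$ on a disc about $0$. Hence $A_n'(0)=\E[\varphi(X_n^x)S_n]$ converges, so that $b_\varphi$ exists and equals $\frac d{dz}M_z\varphi|_{z=0}$. Also $K''(0)=1$ by \eqref{var}. Cauchy's estimates now give $\delta>0$ such that, for $|z|\le2\delta$,
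\begin{gather}
K(0)=K'(0)=0,\qquad |K''(z)-1|\le\min\{\tfrac12,C|z|\},\label{K}\\
A_n(z)=A_n(0)+O(|z|),\qquad A_n(z)=\nu(\varphi)+\frac{b_\varphi(x)}\sigma z+O(|z|^2+\rho^n).\label{A}
\end{gather}
The quantities $A_n(z)$ and $b_\varphi(x)$ are uniformly bounded.

These formulas also hold for $-S_n$, with $K(-z)$ and $A_n(-z)$ in place of $K(z)$ and $A_n(z)$. This changes the signs of $b_\varphi$ and of $K'''(0)=\Lambda'''(0)/\sigma^3$, and replaces $\zeta(\tau)$ by $-\zeta(-\tau)$. It will therefore be enough to study upper tails.

\subsection{The non-arithmetic case}

The next statement is standard (compare \cite{LeP82,HH01}) and is used only for Theorem \ref{thm:Edge}.

\begin{proposition}\label{prop:NA}
Assume also A5. Then $\sigma>0$, and for every compact set $D\subset\R\setminus\{0\}$ there are $c_D,C_D>0$ such that $\|P_{s+it}^n\|\le C_De^{-c_Dn}$ for $|s|\le c_D$, $t\in D$ and $n\ge1$.
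\end{proposition}

\begin{proof}
We show that $P_{it}$ has spectral radius less than $1$ for each real $t\ne0$. Some power of $P_z$ then has norm less than $1$ in a neighbourhood of $z=it$, and the bound follows by compactness. It also follows that $\sigma>0$: otherwise \eqref{var} would give $|P_{it}^n\one(x)|\ge1-Ct^2$ for all $n$.

By \eqref{contr} and \eqref{hold}, there is $p\ge1$ such that, for all $f\in\B$,
\begin{equation}\label{DF}
[P_{it}^pf]_\gamma\le\tfrac12[f]_\gamma+C_t\|f\|_\infty .
\end{equation}
Suppose that the spectral radius is at least $1$. A spectral value $\omega$ of largest modulus is an approximate eigenvalue, so there are $f_k$ with $\|f_k\|_\gamma=1$ and $\|P_{it}f_k-\omega f_k\|_\gamma\to0$. Since $|\omega|\ge1$, \eqref{DF} keeps $\|f_k\|_\infty$ away from $0$. By equicontinuity and separability, we may assume that $\|f_k\|_\infty\to a>0$ and $f_k\to f$ pointwise. Then $f\in\B$, $|f|\le a$ and $P_{it}f=\omega f$. For each fixed $n$, uniformly on $\mathcal S$ as $k\to\infty$,
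\[
|f_k|\le P_0^n|f_k|+o(1)\le\nu(|f_k|)+C\rho^n+o(1).
\]
Thus $a\le\nu(|f|)$, and so $|f|=a$ $\nu$-almost everywhere.

The function $f$ is continuous for the usual topology. This needs proof only for positive matrices. In the identity $f(x)=\omega^{-n}\E[e^{it\sigma(G_n,x)}f(G_n\cdot x)]$, the event that all entries of $G_n$ are strictly positive contributes a continuous function of $x$. By A3 its probability tends to $1$, so $f$ is a uniform limit of continuous functions.

Hence $|f|=a$ on $\supp\nu$. For $x\in\supp\nu$, the number $\omega f(x)$ has modulus at least $a$ and is the average of the numbers $e^{it\sigma(g,x)}f(g\cdot x)$, which have modulus at most $a$. Therefore $|\omega|=1$ and $e^{it\sigma(g,x)}f(g\cdot x)=\omega f(x)$ for $\mu$-almost every $g$, and by continuity for every $g\in\supp\mu$. This contradicts A5, with $\beta=\arg\omega$ and $\vartheta=\arg f$.
\end{proof}

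\section{Smoothing inequality on a vertical segment}

\begin{proposition}\label{prop:Perron}
Let $m$ be a finite positive measure on $\R$ and let $0<s\le T/2$. Suppose that $L(z)=\int e^{zu}\,m(du)$ is finite at $z=s$. Then, for $J=[0,\infty)$ and for $J=(0,\infty)$,
\[
\Big|m(J)-\frac1{2\pi}\int_{-T}^T\frac{L(s+it)}{s+it}\,dt\Big|\le\frac CT\int_{-T}^T|L(s+it)|\,dt,
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Replacing $m$ by its image under $u\mapsto Tu$, and $s$ by $s/T$, we may assume that $T=1$ and $s\le\frac12$. Put
\[
k(z)=\frac{1+(z-s)^2}{1+s^2},\qquad B(u)=\frac1{2\pi i}\int_{s-i}^{s+i}e^{zu}k(z)\,\frac{dz}z .
\]
The segment of integration is a diameter of the circle $z=s+e^{i\theta}$. Move it to the left half of this circle if $u\in J$, and to the right half otherwise. In the first case we cross the pole at $0$, whose residue is $k(0)=1$. On the chosen half-circle,
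\[
|k(z)|\le2|\cos\theta|,\qquad|z|\ge\tfrac12,\qquad|e^{zu}|=e^{su}e^{-|u\cos\theta|}.
\]
Since $\cos\theta$ is comparable to $\frac\pi2-|\theta|$ on $[-\frac\pi2,\frac\pi2]$, we obtain
\[
|\one_J(u)-B(u)|\le\frac2\pi e^{su}\int_{-\pi/2}^{\pi/2}\cos\theta\,e^{-|u|\cos\theta}\,d\theta\le\frac{Ce^{su}}{1+u^2}.
\]
The function
\[
\int_{-1}^1(1-|t|)^2e^{itu}\,dt=\frac{4(u-\sin u)}{u^3}
\]
is continuous, strictly positive and equivalent to $4/u^2$ at infinity, so it is at least $c/(1+u^2)$. Consequently
\[
|\one_J(u)-B(u)|\le C\int_{-1}^1(1-|t|)^2e^{(s+it)u}\,dt .
\]
Integrating against $m$ and using Fubini's theorem gives, with $z=s+it$,
\[
\Big|m(J)-\frac1{2\pi}\int_{-1}^1L(z)\frac{k(z)}z\,dt\Big|\le C\int_{-1}^1|L(z)|\,dt .
\]
On the segment, $|k(z)/z-1/z|=|z-2s|/(1+s^2)\le1$. So $k$ can be removed at the cost of increasing $C$.
\end{proof}

\section{Proofs of the Berry--Esseen bound and the Edgeworth expansion}

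We keep the notation of Section \ref{sec:lap}. We may assume that $n\ge4/\delta^2$, since Theorem \ref{thm:BE} is trivial for bounded $n$. For $T\ge\delta$ put
\[
\varepsilon_n(T)=\sup\Big\{\big|\E[\varphi(X_n^x)e^{zS_n}]\big|:\ |\Re z|=n^{-1/2},\ \delta<|\Im z|\le T\Big\},
\]
with $\varepsilon_n(\delta)=0$. Both theorems will follow from the estimate
\begin{equation}\label{master}
\sup_{y\in\R}\Big|\E\big[\varphi(X_n^x)\one_{\{S_n\le y\sqrt n\}}\big]-H_n(y)\Big|\le C\Big(\frac1n+\frac1{T\sqrt n}+T\varepsilon_n(T)\Big),
\end{equation}
in which $C$ does not depend on $T$.

\begin{proof}[Proof of \eqref{master}]
Let $y\ge0$ and $m(\cdot)=\E[\varphi(X_n^x)\one_{\{S_n/\sqrt n-y\,\in\,\cdot\}}]$. Write $w=1+it$, and note that $|e^{-wy}|\le1$. For $|t|\le\delta\sqrt n$, the Laplace transform of $m$ is, by \eqref{defA},
\[
L(w)=e^{w^2/2-wy}\,e^{r}A_n(w/\sqrt n),\qquad r=nK(w/\sqrt n)-\frac{w^2}2 .
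\]
By \eqref{K}, $|r|\le|w|^2/4$, so $|L(w)|\le Ce^{-t^2/4}$. By Taylor's formula,
\[
r=\frac{K'''(0)w^3}{6\sqrt n}+O\Big(\frac{|w|^4}n\Big)=O\Big(\frac{|w|^3}{\sqrt n}\Big).
\]
Using $|e^r-1-r|\le|r|^2e^{|r|}$, \eqref{A} and $|w|\ge1$, we find
\begin{equation}\label{expL}
L(w)=e^{w^2/2-wy}\Big[\nu(\varphi)\Big(1+\frac{K'''(0)w^3}{6\sqrt n}\Big)+\frac{b_\varphi(x)w}{\sigma\sqrt n}\Big]+O\Big(\frac{|w|^6e^{-t^2/4}}n\Big).
\end{equation}
Apply Proposition \ref{prop:Perron} with $s=1$ and truncation $T\sqrt n$. On $\delta\sqrt n<|t|\le T\sqrt n$ we have $|L(w)|\le\varepsilon_n(T)$. Hence, for either choice of $J$,
\[
m(J)=\frac1{2\pi}\int_{|t|\le\delta\sqrt n}\frac{L(w)}w\,dt+O\Big(\frac1{T\sqrt n}+T\varepsilon_n(T)\Big).
\]
Insert \eqref{expL} and extend the integral of its main term to $\R$. Both operations cost $O(1/n)$. To evaluate the result, use
\[
\frac1{2\pi}\int_\R e^{w^2/2-wy}\,\frac{dt}w=1-\Phi(y),
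\]
which is Proposition \ref{prop:Perron} for the normal law $\mathcal N(-y,1)$ with $T\to\infty$, together with its first and third derivatives in $y$. Up to the error allowed in \eqref{master}, this gives
\[
m(J)\approx\nu(\varphi)\Big[1-\Phi(y)+\frac{K'''(0)}{6\sqrt n}(y^2-1)\phi(y)\Big]+\frac{b_\varphi(x)}{\sigma\sqrt n}\phi(y)=\nu(\varphi)-H_n(y).
\]
Take $J=(0,\infty)$ and subtract from $m(\R)=\nu(\varphi)+O(\rho^n)$ to get \eqref{master} for $y\ge0$. For $y\le0$, apply the last display to $-S_n$ and $-y$, with $J=[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Take $T=\delta$ in \eqref{master}, and note that $H_n(y)=\nu(\varphi)\Phi(y)+O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Edge}]
Fix $T>\delta$. Since $\E[\varphi(X_n^x)e^{zS_n}]=e^{-n\lambda z/\sigma}P^n_{z/\sigma}\varphi(x)$, Proposition \ref{prop:NA} gives $\varepsilon_n(T)\le C_Te^{|\lambda|\sqrt n/\sigma-c_Tn}$ for large $n$, uniformly in $x$ and $\varphi$. Multiply \eqref{master} by $\sqrt n$, let $n\to\infty$, and then let $T\to\infty$.
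\end{proof}

\section{Proof of the moderate deviation expansions}

\begin{proof}[Proof of Theorem \ref{thm:MD}]
By the symmetry noted in Section \ref{sec:lap}, it suffices to treat the upper sign. The case $y=0$ is the Berry--Esseen bound for $-S_n$. So let $0<\tau=y/\sqrt n\le c$, where $c\le\delta/4$ is small enough for \eqref{zeta} to hold.

By \eqref{K}, the equation $K'(s)=\tau$ has a unique solution $s\in(0,2\tau]$, and $|s-\tau|\le Cs^2\le2Cs\tau$. Hence
\begin{equation}\label{poles}
\Big|\frac1{s+it}-\frac1{\tau+it}\Big|\le\frac{|s-\tau|}{s\tau}\le C\qquad(t\in\R).
\end{equation}
Put $I=s\tau-K(s)$. By \eqref{zeta}, $nI=\frac{y^2}2-\frac{y^3}{\sqrt n}\zeta(\frac y{\sqrt n})$.

Let $m(\cdot)=\E[\varphi(X_n^x)\one_{\{S_n-n\tau\,\in\,\cdot\}}]$, so that the numerator in the theorem is $m([0,\infty))$. By \eqref{defA}, the Laplace transform of $m$ is $L(z)=A_n(z)e^{n(K(z)-\tau z)}$. Let $z=s+it$ with $|t|\le\delta$. Every point of the segment from $s$ to $z$ has modulus at most $|z|\le2\delta$. Taylor's formula at $s$ and \eqref{K} therefore give
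\[
K(z)-\tau z=-I-\frac{t^2}2(1+\xi),\qquad|\xi|\le\min\{\tfrac12,C|z|\}.
\]
Together with the first relation in \eqref{A}, this yields $|e^{nI}L(z)|\le Ce^{-nt^2/4}$ and
\[
e^{nI}L(z)=A_n(0)e^{-nt^2/2}+O\big(|z|(1+nt^2)e^{-nt^2/4}\big).
\]
Divide by $z$ and use \eqref{poles}:
\[
e^{nI}\frac{L(z)}z=A_n(0)\frac{e^{-nt^2/2}}{\tau+it}+O\big((1+nt^2)e^{-nt^2/4}\big).
\]
The error has integral $O(n^{-1/2})$. Proposition \ref{prop:Perron} with $T=\delta$ thus gives
\begin{equation}\label{ours}
e^{nI}m([0,\infty))=\frac{A_n(0)}{2\pi}\int_{-\delta}^\delta\frac{e^{-nt^2/2}}{\tau+it}\,dt+O(n^{-1/2}).
\end{equation}

The normal law $\mathcal N(-n\tau,n)$ gives mass $1-\Phi(y)$ to $[0,\infty)$, and its Laplace transform at $\tau+it$ is $e^{-y^2/2}e^{-nt^2/2}$. The same proposition, applied to this law on the line $\Re z=\tau$, gives
\begin{equation}\label{gauss}
\Psi(y):=e^{y^2/2}(1-\Phi(y))=\frac1{2\pi}\int_{-\delta}^\delta\frac{e^{-nt^2/2}}{\tau+it}\,dt+O(n^{-1/2}).
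\end{equation}
We have $A_n(0)=\nu(\varphi)+O(\rho^n)$ and $C^{-1}(1+y)^{-1}\le\Psi(y)\le\frac12$. Comparing \eqref{ours} with \eqref{gauss}, we conclude that
\[
e^{nI}m([0,\infty))=\nu(\varphi)\Psi(y)+O(n^{-1/2})=\Psi(y)\Big[\nu(\varphi)+O\Big(\frac{1+y}{\sqrt n}\Big)\Big].
\]
Substituting the value of $nI$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL85} P.~Bougerol, J.~Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}. Birkh\"auser, 1985.

\bibitem{CSXZ} Z.-J.~Cai, Q.-M.~Shao, H.~Xiao, Z.-S.~Zhang, Berry--Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment. arXiv:2610.33342.

\bibitem{Dan87} H.~E.~Daniels, Tail probability approximations. \emph{Internat. Statist. Rev.} 55 (1987), 37--48.

\bibitem{DKW} T.-C.~Dinh, L.~Kaufmann, H.~Wu, Berry--Esseen bounds with targets and local limit theorems for products of random matrices. arXiv:2111.14109.

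\bibitem{FP} K.~Fernando, F.~P\`ene, Expansions in the local and the central limit theorems for dynamical systems. arXiv:2008.08726.

\bibitem{FK60} H.~Furstenberg, H.~Kesten, Products of random matrices. \emph{Ann. Math. Statist.} 31 (1960), 457--469.

\bibitem{GU05} Y.~Guivarc'h, R.~Urban, Semigroup actions on tori and stationary measures on projective spaces. \emph{Studia Math.} 171 (2005), 33--66.

\bibitem{Hen97} H.~Hennion, Limit theorems for products of positive random matrices. \emph{Ann. Probab.} 25 (1997), 1545--1587.

\bibitem{HH01} H.~Hennion, L.~Herv\'e, \emph{Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness}. Lecture Notes in Math. 1766, Springer, 2001.

\bibitem{Hwa96} H.-K.~Hwang, Large deviations for combinatorial distributions. I: Central limit theorems. \emph{Ann. Appl. Probab.} 6 (1996), 297--319.

\bibitem{Jir} M.~Jirak, Optimal Cram\'er-type moderate deviation principles, optimal transport and weak dependence. arXiv:2612.02925.

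\bibitem{LeP82} \'E.~Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires. In \emph{Probability Measures on Groups}, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem{New80} D.~J.~Newman, Simple analytic proof of the prime number theorem. \emph{Amer. Math. Monthly} 87 (1980), 693--696.

\bibitem{Pet75} V.~V.~Petrov, \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Pin13} I.~Pinelis, More on the nonuniform Berry--Esseen bound. arXiv:1302.0516.

\bibitem{Pra72} H.~Prawitz, Limits for a distribution, if the characteristic function is given in a finite domain. \emph{Skand. Aktuarietidskr.} (1972), 138--154.

\bibitem{Ram16} O.~Ramar\'e, Modified truncated Perron formulae. \emph{Ann. Math. Blaise Pascal} 23 (2016), 109--128.

\bibitem{XGL} H.~Xiao, I.~Grama, Q.~Liu, Berry--Esseen bound and precise moderate deviations for products of random matrices. \emph{J. Eur. Math. Soc.} 24 (2022), 2691--2750; arXiv:1907.02438.

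\end{thebibliography}

\end{document}
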